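# The Hitchin–Thorpe inequality for compact Ricci shrinkers with potential oscillation at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M^4,g,f)$ be a closed shrinking Ricci soliton with $\mathrm{Ric}+\nabla^2f=\frac12g$, and let $\omega=f_{\max}-f_{\min}$. Cheng, Ribeiro and Zhou proved a lower bound for the Euler characteristic with an error exponential in $\omega$, and deduced the Hitchin–Thorpe inequality for $\omega\le\log5\approx1.61$. We improve their bound for every $\omega>0$ and prove the strict Hitchin–Thorpe inequality for $\omega\le4$. The proof of the latter also applies to orbifolds, where $4$ cannot be replaced by $6$.

## 1. Introduction

Throughout, a *shrinker* is a closed, connected, oriented Riemannian four-manifold $(M,g)$ with a smooth function $f$ such that
$$\mathrm{Ric}+\nabla^2f=\tfrac12g .$$
We write $S$ for the scalar curvature, $W=W^++W^-$ for the Weyl tensor, $V$ for the volume, $\chi$ for the Euler characteristic and $\tau$ for the signature. We set
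$$\omega=f_{\max}-f_{\min}.$$
Integrals over $M$ are taken with respect to the Riemannian volume.

### Known results

H.-D. Cao [2] asked whether every shrinker satisfies the Hitchin–Thorpe inequality $2\chi\ge3|\tau|$. Ma [11] proved that it holds if $\int S^2\le6V$. Fernández-López and García-Río [10] and Tadano [13] gave sufficient conditions involving the diameter. Cheng, Ribeiro and Zhou [8] proved
$$8\pi^2\chi\ \ge\ \int|W|^2+\frac V{24}\,(5-e^{\omega}).\tag{1}$$
They deduced the Hitchin–Thorpe inequality when $\omega\le\log5$ or $S_{\max}-S_{\min}\le\log5$. They also observed that $S_{\max}\le3$ suffices.

More recently, X. Cao, Ribeiro and Wondo [3] and X. Cao and Wu [4] proved inequalities of Hitchin–Thorpe type under a pointwise curvature bound together with an integral condition on $\delta W^\pm$. In our normalization, the pointwise bounds in both results force $S\le3$. See [12] for a survey, which also treats the spin and Kähler cases. To my knowledge, (1) and the threshold $\log5$ are the best results stated in terms of $\omega$.

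### New results

**Theorem 1.** *Every shrinker with $\omega\le4$ satisfies*
$$\int(S-2)^2\le\frac\omega2\,V,\qquad\text{equivalently}\qquad 8\pi^2\chi\ge\int|W|^2+\frac V{24}\,(4-\omega).$$
*Equality holds if and only if $g$ is Einstein.*

Thus $e^\omega$ in (1) can be replaced by $1+\omega$ on the whole range where the resulting volume term is nonnegative.

**Corollary 2.** *If $\omega\le4$, then $\int S^2<6V$ and*
$$2\chi>3|\tau| .$$
*Moreover, $g$ is conformal to a metric of positive Ricci curvature. These conclusions hold in particular if $S_{\max}-S_{\min}\le4$, and hence if $S_{\max}\le4$.*

Two simpler estimates complement Theorem 1 for small and large $\omega$. Define
$$\Phi(\omega)=\begin{cases}\dfrac{2\omega^2}{4-\omega},&0\le\omega\le\frac43,\\[2mm] \omega,&\frac43\le\omega\le4,\\[1mm] 4\omega,&\omega>4.\end{cases}$$

**Theorem 3.** *Every shrinker satisfies*
$$8\pi^2\chi\ge\int|W|^2+\frac V{24}\bigl(4-\Phi(\omega)\bigr),\tag{2}$$
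*with equality if and only if $g$ is Einstein. If $Y$ is the Yamabe constant of $[g]$, then*
$$\bigl(4-\Phi(\omega)\bigr)V\le Y^2\le384\pi^2.\tag{3}$$

Since $\Phi(\omega)<e^\omega-1$ for all $\omega>0$, this strictly improves Theorems 1 and 2 of [8] on every non-Einstein shrinker. The branch $\omega>4$ is elementary and is implicit in [8, Remark 2]. The main new estimate is Theorem 1.

This paper does not settle Cao's question for arbitrary $\omega$, and the constant $4$ is not claimed to be optimal. Section 6 shows that an argument which also applies to orbifolds, as ours does, cannot remove the bound on $\omega$ in Corollary 2 or raise it to $6$.

As in [8], we integrate a Bochner-type identity with a weight depending on $f$. The argument of [8] discards the trace-free Ricci tensor. We keep it, and complete a square against the trace-free part of $df\otimes df$ with a coefficient that is singular at the minimum of $f$. This reduces Theorem 1 to the positivity of one explicit $3\times3$ matrix.

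## 2. A divergence formula

We use the standard identities
$$S+\Delta f=2,\qquad S+|\nabla f|^2=f,$$
the second after adding a constant to $f$. We also use $S>0$ (see [7] and [8, §2]). Put
$$q=\Delta f=2-S,\qquad u=|\nabla f|^2,\qquad x=f-2,\qquad E=\nabla^2f-\tfrac q4\,g=-\mathring{\mathrm{Ric}}.$$
Then
$$q=u-x,\qquad\int q=0,\qquad\int S^2=4V+\int q^2.\tag{4}$$
The metric is Einstein exactly when $f$ is constant.

**Lemma 4.** *Let $B,N,A$ be smooth functions of $f$, with primes denoting derivatives in $f$. The vector field*
$$X=B\left(E(\nabla f)-\tfrac q4\nabla f\right)+(Nu+A)\nabla f$$
*satisfies*
$$\operatorname{div}X=B|E|^2+(B'+2N)E(\nabla f,\nabla f)+N'u^2+\left(\tfrac32N-\tfrac14B'\right)qu-\tfrac14Bq^2+A'u+Aq .$$

*Proof.* The contracted Bianchi identity gives $\operatorname{div}E=-\frac14dS=\frac14dq$. Hence
$$\operatorname{div}\left(E(\nabla f)-\tfrac q4\nabla f\right)=|E|^2-\tfrac14q^2 .$$
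Also,
$$\operatorname{div}(u\nabla f)=2\nabla^2f(\nabla f,\nabla f)+qu=2E(\nabla f,\nabla f)+\tfrac32qu .$$
The formula follows from the product rule. ∎

Taking $B=1$ and $N=A=0$ gives the known identity $\int|E|^2=\frac14\int q^2$. Therefore
$$\int\left(S^2-12|\mathring{\mathrm{Ric}}|^2\right)=4V-2\int q^2.\tag{5}$$
The Gauss–Bonnet–Chern and signature formulas [1], with the norm conventions of [8], are
$$8\pi^2\chi=\int\left(|W|^2+\frac{S^2}{24}-\frac12|\mathring{\mathrm{Ric}}|^2\right),\qquad12\pi^2\tau=\int\left(|W^+|^2-|W^-|^2\right).$$
By (5), they give
$$8\pi^2\chi=\int|W|^2+\frac V6-\frac1{12}\int q^2,\tag{6}$$
$$4\pi^2(2\chi\pm3\tau)=2\int|W^\pm|^2+\frac V6-\frac1{12}\int q^2.\tag{7}$$
In particular, the two inequalities in Theorem 1 are equivalent.

## 3. An algebraic lemma

Define polynomials in real variables $y,w,a$ by
$$P_0=8y(y+2)w^2+6y^2(a-2)w+12(y-ya+a^2),$$
$$\begin{aligned}P_1={}&(12-16y+8y^2)w^2+6(y-1)(4-y)aw-12y(1+y)w\\&+(24-6y)a^2+(6y^2-24y-24)a+12+24y .\end{aligned}$$

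**Lemma 5.** *Let $y,h\ge0$ with $y+h\le4$. Then $P_0+hP_1\ge0$ for all real $w,a$. The inequality is strict if $h>0$.*

*Proof.* The expression is affine in $h\in[0,4-y]$. At $h=0$ it equals
$$P_0=3y\,(yw+a-2)^2+(4-y)\bigl(y(3y+4)w^2+3a^2\bigr)\ge0 .$$
It therefore suffices to prove that $P_0+(4-y)P_1>0$ for $0\le y<4$.

We have $P_0+(4-y)P_1=\xi^{T}Q(y)\,\xi$, where $\xi=(w,a,1)^T$ and $Q(y)$ is the symmetric matrix with entries
$$\begin{aligned}
Q_{11}&=48-60y+56y^2-8y^3,&\qquad Q_{12}&=-48+72y-24y^2+3y^3,\\
Q_{22}&=108-48y+6y^2,& Q_{13}&=-24y-24y^2+6y^3,\\
Q_{33}&=48+96y-24y^2,& Q_{23}&=-48-42y+24y^2-3y^3 .
\end{aligned}$$
The matrix $Q(0)$ is positive definite, since its quadratic form is
$$48(\xi_1-\xi_2)^2+48(\xi_2-\xi_3)^2+12\xi_2^2 .$$
Expanding the determinant gives
$$\det Q(y)=36\,(4-y)^2\,p(y),$$
where
$$p(y)=48+60y-200y^2+228y^3-108y^4+9y^5+6y^6-y^7 .$$
In terms of $z=y-2$,
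$$p=8-36z+64z^2+124z^3+62z^4-3z^5-8z^6-z^7 .$$
We check that $p>0$ on $[0,4]$.

* For $0\le y\le1$, use $y^4\le y^3$, $y^7\le y^6$ and $3-10y+6y^2\ge-\frac76$. These give
$$p\ge48+20y(3-10y+6y^2)\ge48-\tfrac{70}3>0.$$
* For $-1\le z\le0$,
$$p=8-36z+2z^2+62z^2(1+z)^2-3z^5-8z^6-z^7\ge8+36|z|-8z^6>0.$$
* For $0\le z\le2$, write
$$p=(8-36z+64z^2)+124z^3+z^4(62-3z-8z^2-z^3).$$
The first bracket is positive because its discriminant is negative. The last bracket is at least $16$. Hence $p>0$.

So no eigenvalue of $Q(y)$ vanishes on $[0,4)$. By continuity, $Q(y)$ is positive definite on that interval. Since $\xi\neq0$, the lemma follows. ∎

## 4. Proof of Theorem 1

If $f$ is constant, then $q=0$ and $\omega=0$, so equality holds. Assume now that $f$ is nonconstant. We prove the strict inequality.

**Step 1: the vector field.** Fix $\delta>0$ and put
$$y=f-f_{\min}+\delta,\qquad h=f_{\max}-f,\qquad a=2-f_{\min}+\delta,\qquad w=\frac uy .$$
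Then $y>0$, $h\ge0$ and $a$ is constant. Moreover,
$$x=y-a,\qquad y+h=\omega+\delta,\qquad y'=1,\qquad h'=-1 .$$
Apply Lemma 4 with
$$B=2h,\qquad N=1+\frac{2h}3\Bigl(1-\frac1y\Bigr),\qquad A=-y-h-\frac{yh}2+\frac a4\,(6+6h-yh).$$
For these choices,
$$B'+2N=\frac{4h}3\Bigl(1-\frac1y\Bigr),\qquad N'=-\frac23\Bigl(1-\frac1y\Bigr)+\frac{2h}{3y^2},\qquad\frac32N-\frac14B'=2+h-\frac hy .$$

**Step 2: completing the square.** Let $T=df\otimes df-\frac u4g$. Then $|T|^2=\frac34u^2$ and $\langle E,T\rangle=E(\nabla f,\nabla f)$. Hence
$$B|E|^2+(B'+2N)E(\nabla f,\nabla f)=2h\left|E+\frac13\Bigl(1-\frac1y\Bigr)T\right|^2-\frac h6\Bigl(1-\frac1y\Bigr)^2u^2 .$$
Dropping the first term on the right, we obtain
$$\operatorname{div}X+\frac{y+h}2-q^2\ge G,\tag{8}$$
where
$$G=\frac{y+h}2+\left[N'-\frac h6\Bigl(1-\frac1y\Bigr)^2\right]u^2+\Bigl(2+h-\frac hy\Bigr)qu-\Bigl(1+\frac h2\Bigr)q^2+A'u+Aq .$$

**Step 3: identifying $G$.** Substituting $q=u-x$ and $u=yw$ gives
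$$G=\left[\frac{y(y+2)}3+\frac{h(3-4y+2y^2)}6\right]w^2+\bigl[y(A'+A)+hx\bigr]w+\frac{y+h}2-x\left[A+\Bigl(1+\frac h2\Bigr)x\right].$$
From the definition of $A$ and $x=y-a$,
$$A'+A=-\frac{y+3h+yh}2+\frac a4(y+5h-yh),\qquad A+\Bigl(1+\frac h2\Bigr)x=-h+\frac a4(2+4h-yh).$$
Inserting these expressions and collecting the terms containing $h$, we find
$$24\,G=P_0+hP_1 .$$
The field $X$ is smooth because $y\ge\delta$. Integrating (8) therefore gives
$$\int q^2+\frac1{24}\int(P_0+hP_1)\le\frac{\omega+\delta}2\,V.\tag{9}$$

**Step 4: letting $\delta\to0$.** Choose $\Lambda>0$ with $\nabla^2f\le\Lambda g$. At a point where $\nabla f\ne0$, follow the unit-speed geodesic in the direction $-\nabla f$ for time $t=|\nabla f|/\Lambda$. Taylor's formula gives
$$f_{\min}\le f-t|\nabla f|+\tfrac12\Lambda t^2=f-\frac u{2\Lambda}.$$
Hence $0\le w\le2\Lambda$ everywhere, independently of $\delta$.

As $\delta\to0$, the function $w$ converges pointwise: to $u/(f-f_{\min})$ where $f>f_{\min}$, and to $0$ elsewhere. By dominated convergence, (9) holds with $\delta=0$ and this limiting $w$.

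Now $y,h\ge0$ and $y+h=\omega\le4$. By Lemma 5, $P_0+hP_1$ is nonnegative on $M$ and positive on the nonempty open set $\{f<f_{\max}\}$. Thus $\int q^2<\frac\omega2V$. ∎

## 5. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* If $g$ is Einstein, then $q=0$. Otherwise Theorem 1 gives $\int q^2<\frac\omega2V\le2V$. In both cases $\int q^2<2V$. Then (4) gives $\int S^2<6V$, and (7) gives $2\chi\pm3\tau>0$.

Chang, Gursky and Yang [6] proved that a closed Riemannian four-manifold with positive Yamabe constant and $\int(S^2-12|\mathring{\mathrm{Ric}}|^2)>0$ is conformal to one with positive Ricci curvature. Here the first hypothesis follows from $S>0$ and the second from (5). (The link between Ma's condition and [6] is noted in [12].)

Finally, $S=f$ at the maximum and minimum points of $f$. Hence $\omega\le S_{\max}-S_{\min}<S_{\max}$. ∎

*Proof of Theorem 3.* Einstein metrics give equality in (2). By (6), it remains to show for nonconstant $f$ that
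$$2\int q^2<\Phi(\omega)V.\tag{10}$$
For $\frac43\le\omega\le4$, this is Theorem 1.

*The case $\omega>4$.* At a minimum point of $f$ we have $f_{\min}=S=2-\Delta f\le2$. Since $0<S\le f$ and $\int S=2V$,
$$\int q^2=\int S^2-4V<2(f_{\max}-2)V\le2\omega V .$$

*The case $0<\omega\le\frac43$.* Let $h=f_{\max}-f\in[0,\omega]$. Lemma 4 with $B=h$, $N=\frac12$ and $A=0$ gives
$$\int qu=\frac14\int hq^2-\int h|E|^2\le\frac14\int hq^2 .$$
Since $x+h$ is constant, (4) gives $\int q^2=\int qu+\int qh$. Therefore
$$\int\left[\Bigl(1-\frac h4\Bigr)q^2-hq\right]\le0.\tag{11}$$
We now use the identity
$$\begin{aligned}&(4-\omega)q^2+\Bigl(1-\frac h\omega\Bigr)(\omega+2q)^2+\frac h\omega\Bigl(\omega-\frac{4-\omega}2\,q\Bigr)^2\\&\qquad=\omega^2+4\omega q+(8-\omega)\left[\Bigl(1-\frac h4\Bigr)q^2-hq\right].\end{aligned}$$
It holds because both sides are affine in $h$ and agree at $h=0$ and $h=\omega$.

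The two weighted squares on the left cannot vanish for the same value of $q$ when $0<h<\omega$. So their sum is positive on a nonempty open set. Integrating, and using (11) and $\int q=0$, we get $(4-\omega)\int q^2<\omega^2V$. This completes the proof of (10), and hence of (2).

*The volume bound.* We argue as in [8]. The left side of (5) is conformally invariant, by the Gauss–Bonnet–Chern formula and the conformal invariance of $\int|W|^2$. Evaluating it on a Yamabe metric shows that it is at most $Y^2$. Thus
$$(4-\Phi(\omega))V\le4V-2\int q^2\le Y^2 .$$
Since $Y>0$, Aubin's inequality $Y\le Y(\mathbb S^4)=8\sqrt6\,\pi$ gives $Y^2\le384\pi^2$. ∎

## 6. Orbifolds and the limits of the method

On a closed oriented Riemannian four-orbifold, define $\chi$ and $\tau$ by the curvature integrals in Section 2. With this convention, Einstein orbifolds satisfy $2\chi\ge3|\tau|$.

The proof of Theorem 1 uses only local identities and the divergence theorem. In Step 4 one can work in finitely many uniformizing charts, taking $\Lambda$ so large that the geodesic segments stay in the charts. Thus Theorem 1, and the implication
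$$\omega\le4\ \Longrightarrow\ 2\chi>3|\tau|,$$
also hold for orbifold shrinkers.

The following examples show how much room remains. The metrics are due to Feldman, Ilmanen and Knopf [9]. The failure of the orbifold Hitchin–Thorpe inequality on certain weighted projective planes was used by Viaclovsky [14] to exclude Einstein metrics. We combine these facts and keep track of $\omega$.

**Proposition 6.** *For each integer $k\ge2$, the weighted projective plane $\mathbb P(1,1,k)$ carries an orbifold shrinker with*
$$\omega<k+2,\qquad2\chi-3\tau=4-k .$$
*As $k\to\infty$, we have $\omega\to\infty$ and $\int(S-2)^2\sim\omega V$.*

So for orbifolds, the strict Hitchin–Thorpe inequality fails for some $\omega<6$, and the non-strict one fails for some $\omega<7$. Also, no function growing sublinearly at infinity can replace $\Phi$ in (2) for orbifolds.

*Proof.* For $L>0$ put
$$\varepsilon=\frac{L^2}{e^L-1-L}\in(0,2),\qquad\gamma=1-\frac\varepsilon2\in(0,1).$$
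The ratio $L/\gamma$ is continuous, tends to $3$ as $L\to0$, and tends to $\infty$ as $L\to\infty$. Choose $L$ with $L=(k+2)\gamma$. Then $L<k+2$, and $L\to\infty$ as $k\to\infty$.

Let
$$U(y)=y-\varepsilon\,\frac{e^y-1-y}y .$$
Since $(e^y-1-y)/y^2$ is increasing, $U$ is positive on $(0,L)$. It vanishes at both endpoints and satisfies
$$(yU)'-yU=2\gamma y-y^2,\qquad U'(0)=\gamma,\qquad U'(L)=-k\gamma.\tag{12}$$

Write the unit round metric on $\mathbb S^3$ as $\eta^2+g_{FS}$, where $\eta$ is the Hopf connection form, and let $\mathbb Z_k$ act along the Hopf fibres. On $(0,L)\times\mathbb S^3/\mathbb Z_k$, set
$$g=\frac{dy^2}U+\frac{4U}{\gamma^2}\,\eta^2+\frac{4y}\gamma\,g_{FS},\qquad f=y+\varepsilon .$$
This is Calabi's ansatz [5]. The metric is Kähler with form $\Omega=\frac2\gamma d(y\eta)$, the field $\nabla f$ is real holomorphic, and the Ricci form $\rho$ and $i\partial\bar\partial f$ are
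$$\rho=d\left[\Bigl(2-\frac{(yU)'}{\gamma y}\Bigr)\eta\right],\qquad i\partial\bar\partial f=d\left[\frac U\gamma\,\eta\right].$$
By (12), $\rho+i\partial\bar\partial f=\frac12\Omega$, which is the shrinker equation.

The endpoint derivatives in (12) show that $g$ closes up with an orbifold point $\mathbb C^2/\mathbb Z_k$ at $y=0$, and smoothly along a two-sphere at $y=L$. The resulting orbifold is $\mathbb P(1,1,k)$, and $\omega=L$.

The volume measure pushes forward under $y$ to $\frac{16\pi^2}{k\gamma^2}\,y\,dy$. Hence $V=8\pi^2(k+2)^2/k$. A Kähler metric has $|W^+|^2=S^2/24$, so (4) and (7) give
$$2\chi+3\tau=\frac V{8\pi^2}=\frac{(k+2)^2}k .$$
The orbifold Gauss–Bonnet theorem gives $\chi=2+\frac1k$. Therefore
$$2\chi-3\tau=4\chi-\frac{(k+2)^2}k=4-k .$$

Finally, $S=f-U=\varepsilon(e^y-1)/y$. Hence, as $L\to\infty$,
$$\frac1V\int S^2=\frac{2\varepsilon^2}{L^2}\int_0^L\frac{(e^y-1)^2}y\,dy\sim L .$$
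Together with (4), this proves the last assertion. ∎

## References

1. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
2. H.-D. Cao, *Recent progress on Ricci solitons*, Adv. Lect. Math. 11 (2010), 1–38.
3. X. Cao, E. Ribeiro Jr, H. Wondo, *Gradient shrinking Ricci solitons and modified sectional curvature*, arXiv:2509.20669.
4. X. Cao, J.-Y. Wu, *Four-dimensional shrinkers with pinched curvatures*, arXiv:2610.11040.
5. E. Calabi, *Extremal Kähler metrics*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259–290.
6. S.-Y. A. Chang, M. J. Gursky, P. C. Yang, *An equation of Monge–Ampère type in conformal geometry, and four-manifolds of positive Ricci curvature*, Ann. of Math. 155 (2002), 709–787.
7. B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009), 363–382.
8. X. Cheng, E. Ribeiro Jr, D. Zhou, *On Euler characteristic and Hitchin–Thorpe inequality for four-dimensional compact Ricci solitons*, arXiv:2203.14916.
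9. M. Feldman, T. Ilmanen, D. Knopf, *Rotationally symmetric shrinking and expanding gradient Kähler–Ricci solitons*, J. Differential Geom. 65 (2003), 169–209.
10. M. Fernández-López, E. García-Río, *Diameter bounds and Hitchin–Thorpe inequalities for compact Ricci solitons*, Q. J. Math. 61 (2010), 319–327.
11. L. Ma, *Remarks on compact shrinking Ricci solitons of dimension four*, C. R. Math. Acad. Sci. Paris 351 (2013), 817–823.
12. C. MacMahon, *Topological obstructions to the existence of compact shrinking Ricci solitons in dimension four*, arXiv:2407.21079.
13. H. Tadano, *An upper diameter bound for compact Ricci solitons with application to the Hitchin–Thorpe inequality. II*, J. Math. Phys. 59 (2018), 043507.
14. J. A. Viaclovsky, *Einstein metrics and Yamabe invariants of weighted projective spaces*, arXiv:1206.1285.
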